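\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{\|#1\|_{\mathrm{sg}}}

\title{Langevin MCMC on Riemannian Manifolds\\ via Gaussian Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheng, Zhang and Sra that geometric Langevin MCMC reaches $1$-Wasserstein accuracy $\epsilon$ in $\tilde O(\epsilon^{-2})$ steps. As in their work, the manifold has bounded sectional curvature and may be noncompact, and the drift is Lipschitz and dissipative at large distances. The main tool is an exact integration by parts formula for a tangent Gaussian weighted by the signed Jacobian of the exponential map. The formula holds past cut points and conjugate points, and it controls the error of one step by the first derivative of the test function. The proof uses no approximating sequence of random walks, no truncation of the drift and no stochastic coupling. It also removes the assumption on the derivative of the curvature tensor and all logarithmic factors from the discretization error.
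\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $d$, without boundary, and let $\beta$ be a $C^1$ vector field on $M$. The \emph{geometric Langevin diffusion}
\begin{equation}\label{e:sde}
 dy(t)=\beta(y(t))\,dt+dB^g_t
\end{equation}
is the Markov process with generator $\cL=\frac12\Delta+\ip{\beta}{\nabla}$. For $\beta=-\frac12\nabla h$ it preserves the Gibbs measure $\pi^*\propto e^{-h}\,d\mathrm{vol}$. \emph{Langevin MCMC} replaces \eqref{e:sde} by the geometric Euler--Maruyama chain
\begin{equation}\label{e:em}
 x_{k+1}=\Exp_{x_k}\bigl(\delta\beta(x_k)+\sqrt\delta\,\zeta_k\bigr),
\end{equation}
where, given the past, $\zeta_k$ is a standard Gaussian vector in $T_{x_k}M$. The main theorem of \citet[Theorem 1]{CZS} bounds the $1$-Wasserstein error of \eqref{e:em} by a term that decays exponentially in time plus $\tilde O(\sqrt\delta)$.

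\subsection*{Motivation for a second proof}

The theorem is intrinsic: no embedding, injectivity radius or derivative of the curvature enters its bounds. This is also what makes it hard. A Taylor expansion in the tangent space asks for higher derivatives of the test function and of the metric, and neither is available. Cheng, Zhang and Sra instead rebuild \eqref{e:sde} as a limit of coupled walks on dyadic time grids, truncating the drift at each level. They then discretize the Kendall--Cranston coupling, and they confine the chain to a ball by maximal inequalities. We show that all three constructions can be avoided.

\section{Overview of Main Contributions}

\textbf{The first contribution} is a direct bound of order $\delta^{3/2}$ on the one-step error for Lipschitz test functions (Lemma~\ref{l:step}). We differentiate a single Gaussian integral in time. Weighting the integral by the Jacobian of $\Exp_x$ lets us integrate the Laplacian by parts exactly (Lemma~\ref{l:ibp}), and the singular terms then cancel.

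Comparing a scheme with the backward Kolmogorov equation is a classical method \citep{TT}. \citet{BLST} apply it to \eqref{e:em} on compact manifolds, and obtain order $\delta$ for smooth test functions with constants that are not tracked. \citet{ZS} prove pathwise convergence by an extrinsic argument, under bounds on an embedding; their sampling result assumes a Bakry--\'Emery condition. Neither result covers the setting of \citet{CZS}. The identity behind Lemma~\ref{l:ibp} is the classical Piola identity, and comparing a radial Gaussian with the heat kernel goes back at least to \citet{CY}. We have not seen the signed Jacobian used in this way to analyze \eqref{e:em}.

\textbf{The second contribution} is the observation that a very weak stability estimate suffices. The drift enters Lemma~\ref{l:step} only through $\sqrt\delta\,|\beta(x_k)|$. We can therefore let the chain wander to distance $\delta^{-1/2}$, and at that scale the noise can be bounded by its absolute value (Lemma~\ref{l:tail}).

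\textbf{Together with the mixing of the diffusion,} these two facts give Theorem~\ref{t:main}. The mixing estimate, Lemma~\ref{l:lip}, is of a known type; see \citet{Eberle} and \citet{Wang16}. To keep the paper self-contained we prove it, using the two-point maximum principle of \citet{AC} and a concave profile in the manner of Eberle. The analogy between this principle and reflection coupling is discussed by \citet{PP}.

The mean-square one-step lemma and the stochastic gradient theorem of \citet{CZS} are separate results, which we neither use nor reprove.

\section{Preliminaries: Assumptions and Notation}

The four assumptions are those of \citet{CZS}. We write $L$ for their $L_\beta'$.

\begin{assumption}\label{a:ric}
$\Ric(u,u)\ge-L_{\Ric}|u|^2$ for all tangent vectors $u$, where $L_{\Ric}\in\mathbb R$.
\end{assumption}

\begin{assumption}\label{a:diss}
There are $m>0$, $q\in\mathbb R$ and $\R\ge0$ such that any two points $x,y$ at distance $r>0$ are joined by some unit-speed minimizing geodesic $\gamma$ with
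\[
 \ip{\beta(y)}{\gamma'(r)}-\ip{\beta(x)}{\gamma'(0)}\le
 \begin{cases} qr,& r<\R,\\ -mr,& r\ge\R.\end{cases}
\]
\end{assumption}

\begin{assumption}\label{a:lip}
$|\nabla_u\beta|\le L|u|$ for all tangent vectors $u$.
\end{assumption}

\begin{assumption}\label{a:sec}
All sectional curvatures lie in $[-L_R,L_R]$.
\end{assumption}

\citet{CZS} display only the upper bound in Assumption~\ref{a:sec}, but their Jacobi field and triangle comparison lemmas use the lower bound as well. In any case, the upper bound and Assumption~\ref{a:ric} imply a two-sided bound with constant $dL_R+\max\{L_{\Ric},0\}$.

Throughout, these assumptions are in force, $\kappa:=dL_R/6$, and the stepsize satisfies
\begin{equation}\label{e:small}
 \delta L\le\tfrac13,\qquad \delta dL_R\le1.
\end{equation}
We write $P_t$ for the semigroup of \eqref{e:sde} and $Q$ for the transition operator of \eqref{e:em}.

Fix $x\in M$. For $v\in T_xM$, let $\Gamma_v$ be parallel transport along $s\mapsto\Exp_x(sv)$, $s\in[0,1]$. Define
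\[
 A(v):=\Gamma_v^{-1}\,(d\Exp_x)_v,\qquad J(v):=\det A(v),\qquad C(v):=\text{the cofactor matrix of }A(v).
\]
These are smooth on all of $T_xM$, and $CA^{\top}=JI$. The Gauss lemma says that $Av=A^\top v=v$. Hence
\begin{equation}\label{e:gauss}
 Av=v,\qquad Cv=Jv.
\end{equation}

Besides textbook Riemannian geometry \citep{Petersen}, we use three standard facts.
\begin{description}
\item[(F1) Kolmogorov equations.] Let $\phi\in C_c^\infty(M)$. Then $P_t\phi(x)$ is bounded and continuous on $[0,\infty)\times M$. For $t>0$ it is $C^1$ in $t$ and $C^2$ in $x$, and $\partial_tP_t\phi=\cL P_t\phi=P_t\cL\phi$ \citep[Section 2.1]{Wang14}.
\item[(F2) Laplacian comparison.] Let $r=\dist(p,\cdot)$. Away from $p$ and its cut locus, $\Delta r\le(d-1)(r^{-1}+\sqrt{L_R})$. Let $V=\sqrt{c+r^2}$ with $c>0$, and let $\cL V\le H$, with $H$ continuous, be a bound deduced from this inequality. The bound survives the cut locus in two senses. First, at every point $z$ and for every $\epsilon>0$, some $C^2$ function $\tilde V$ touches $V$ from above and has $\cL\tilde V(z)\le H(z)+\epsilon$ \citep{Calabi}. Second, $V(y(t))-\int_0^tH(y(s))\,ds$ is a supermartingale when stopped on leaving a ball (\citealp{Kendall}; \citealp[Section 2.1]{Wang14}).
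\item[(F3) Duality.] For two laws on $M$, the minimum of $\E\dist(X,Y)$ over couplings is attained. It equals the supremum of $\E\phi(X)-\E\phi(Y)$ over bounded $1$-Lipschitz $\phi$ \citep[Theorems 1.3 and 1.14]{Villani}. One may restrict to $\phi\in C_c^\infty(M)$: clip $\phi$ between $\pm(n-\dist(p,\cdot))_+$ for large $n$, and then smooth it \citep{GW}.
\end{description}

\subsection{An illustration: the two-sphere}

On the unit sphere $S^2$, the matrix $A(v)$ fixes $v$ and multiplies $v^\perp$ by $\sin|v|/|v|$. So $J(v)=\sin|v|/|v|$, which changes sign at each conjugate point. We keep this sign. Cutting $J$ off at the cut locus would in general produce boundary terms, whereas the signed weight produces none.

\section{The Error of One Euler--Maruyama Step}

\begin{lemma}\label{l:step}
Let $\psi=P_s\phi$ with $\phi\in C_c^\infty(M)$ and $s\ge0$. Suppose that $P_t\psi$ is $\ell$-Lipschitz for all $t\in[0,\delta]$. Then for every $x\in M$,
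\[
 |Q\psi(x)-P_\delta\psi(x)|\le\ell\,\delta^{3/2}\,\E\Bigl[(LN+2dL_RN^5)\,e^{\kappa\delta N^2}\Bigr],
\]
where $N:=\sqrt d+|\zeta|+\sqrt\delta\,|\beta(x)|$ and $\zeta$ is a standard Gaussian vector in $T_xM$.
\end{lemma}

\subsection*{Proof Sketch for Lemma~\ref{l:step}}

Suppose first that $\beta=0$. Put $u(t,\cdot)=P_{\delta-t}\psi$ and $v=\sqrt t\,\zeta$. As $t$ runs from $0$ to $\delta$, the quantity $\E\,u(t,\Exp_xv)$ moves from $P_\delta\psi(x)$ to $Q\psi(x)$. Its derivative is the expectation of
\[
 -\tfrac12\Delta u+\tfrac1{2t}\ip{\nabla u}{\Gamma_vv}.
\]
In Euclidean space this expectation vanishes by Gaussian integration by parts. The next lemma shows that it vanishes on every manifold under our assumptions, once we insert the weight $J(v)$.

\begin{lemma}\label{l:ibp}
Let $F\in C^2(M)$, with $|\nabla F|$ and $|\Delta F|$ of at most linear growth. Put $w(v):=\Gamma_v^{-1}\nabla F(\Exp_xv)$. If $b\in T_xM$, $0<t\le\delta$ and $v\sim\mathcal N(tb,tI)$, then
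\[
 \E\bigl[J(v)\,\Delta F(\Exp_xv)\bigr]=\E\,\ip{w(v)}{\,J(v)\,v/t-C(v)\,b}.
\]
\end{lemma}

The price of the weight is that we must differentiate it in $t$. Only the \emph{radial} derivative of $J$ appears, and the Jacobi equation bounds this derivative using curvature alone. A nonzero drift also moves $J$ in the direction $\beta(x)$, and we transfer that derivative to the Gaussian density. The full proofs are in Appendices~\ref{s:step} and~\ref{s:geo}.

\section{Convergence of Langevin MCMC}

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:ric}--\ref{a:sec} hold, with $\mu:=m-L_{\Ric}/2>0$ and $\Lambda:=q+L_{\Ric}/2\ge0$. Suppose that $\beta(x^*)=0$ and $\dist(x_0,x^*)\le2\R$. Define
\begin{gather*}
 \nu:=\min\{\mu,\R^{-2}\},\qquad a:=e^{(\Lambda+\nu)\R^2/4},\qquad\lambda:=\nu/a,\\
 \chi:=1+2L/\mu,\qquad \sigma:=14\chi\sqrt d,\qquad D^2:=4\R^2+\pi^2d/\mu,\\
 \C_0:=1+3\chi L+L^2D^2+dL_R\sigma^2,\qquad \C_1:=2L\sigma+20\,dL_R\sigma^5.
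\end{gather*}
If $\delta\le1/\C_0$, then for every $K\ge1$ and every initial condition $y(0)$ of \eqref{e:sde} there is a coupling with
\begin{equation}\label{e:main}
 \E\dist(y(K\delta),x_K)\le a\,e^{-\lambda K\delta}\,\E\dist(y(0),x_0)+a\,(1+\lambda^{-1})\,\C_1\sqrt\delta .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{s:main}. Note that $\delta\le1/\C_0$ implies \eqref{e:small}.

\subsection*{Discussion of Theorem~\ref{t:main}}

\textbf{Comparison with the original statement.} Put $\Theta:=\Lambda\R^2$ and $\alpha:=\min\{\frac\mu{16},\frac1{2\R^2}\}e^{-\Theta/2}$. Theorem~1 of \citet{CZS} assumes in addition that $\nabla R$ is bounded, where $R$ is the curvature tensor. For $1/\delta\ge\mathrm{poly}(L,d,L_R,\R,1/\mu,\log K)$, it states the bound
\begin{equation}\label{e:czs}
 e^{\Theta/2-\alpha K\delta}\,\E\dist(y(0),x_0)+e^{\Theta}\,\tilde O(\sqrt\delta),
\end{equation}
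where $\tilde O$ hides a polynomial in the same parameters and $\log(1/\delta)$.

Our $\C_0$ and $\C_1$ are bounded by polynomials in $L,d,L_R,\R,1/\mu$; we have not tried to minimize the degrees. Since $a\le e^{(\Theta+1)/4}$ and $\lambda\ge2e^{-1/4}\alpha\ge\frac32\alpha$, we have
\[
 a(1+\lambda^{-1})\le2e^{\Theta/2}(1+\mu^{-1}+\R^2),\qquad
 ae^{-\lambda K\delta}\le e^{\Theta/2-\alpha K\delta}\cdot e^{(1-\Theta-2\alpha K\delta)/4}.
\]
So \eqref{e:main} implies \eqref{e:czs} exactly as written whenever $\Theta+2\alpha K\delta\ge1$. It also does so when $\R=0$, since then $a=1$ and $\lambda=\mu$. In the remaining short-time range it implies \eqref{e:czs} with an extra factor of at most $e^{1/4}$ on the first term.

\textbf{Some extra factor is necessary in that range.} The original argument yields a factor $2$, from its inequality $f(r)\ge\frac12e^{-\Theta/2}r$, and this factor is missing from the printed statement. To see that it cannot simply be omitted, take $M=\mathbb R$ and a smooth odd $\beta$ with $-1\le\beta'\le0$, with $\beta=0$ on $[-1,1]$, and with $\beta'=-1$ outside $[-2,2]$. The hypotheses hold with $(m,q,\R)=(\frac12,0,8)$ and $\Theta=0$. Let $x_0=x^*=0$ and $y(0)=\frac12$, so that $\E x_K=0$ by symmetry. Setting $\delta=T/K$ and letting $K\to\infty$ in \eqref{e:czs} would give $\E y(T)\le\frac12e^{-\alpha T}$ for all $T>0$. But $\E y(T)=\frac12+o(T)$ as $T\to0$.

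\textbf{Sampling.} Take $\beta=-\frac12\nabla h$ and $y(0)\sim\pi^*$. Then \eqref{e:main} bounds the $1$-Wasserstein distance from the law of $x_K$ to $\pi^*$. A stepsize of order $\epsilon^2$ gives accuracy $\epsilon$ after $O(\epsilon^{-2}\log\frac1\epsilon)$ steps.

\subsection{Proof Sketch of Theorem~\ref{t:main}}

We write $Q^K-P_{K\delta}$ as a telescoping sum and apply Lemma~\ref{l:step} to each term. This requires a bound on $\ell$ and a bound on $N$. The next two lemmas supply them, in the setting of Theorem~\ref{t:main}.

\begin{lemma}\label{l:lip}
If $\phi\in C_c^\infty(M)$ is $1$-Lipschitz, then $P_t\phi$ is $ae^{-\lambda t}$-Lipschitz for all $t\ge0$.
\end{lemma}

\begin{lemma}\label{l:tail}
For every $k$, the variable $N_k:=\sqrt d+|\zeta_k|+\sqrt\delta\,|\beta(x_k)|$ satisfies $\E\,e^{N_k^2/\sigma^2}\le2$.
\end{lemma}

They are proved in Appendices~\ref{s:lip} and~\ref{s:tail}. Each step thus contributes an error of order $\delta^{3/2}$. The errors are discounted at rate $\lambda$, so they sum to order $\sqrt\delta/\lambda$.

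\appendix

\section{Discretization Analysis}

Appendix~\ref{s:step} proves Lemma~\ref{l:step}, and Appendix~\ref{s:main} proves Theorem~\ref{t:main}. Two routine estimates are postponed: Lemma~\ref{l:move} on the displacement of the diffusion, and Lemma~\ref{l:jac} on the matrices $A$ and $C$.

\subsection{Proof of Lemma~\ref{l:step}}\label{s:step}

Put $b=\beta(x)$ and $u(t,\cdot)=P_{\delta-t}\psi$, so that $\partial_tu=-\cL u$. On $T_xM$ define
\[
 U:=u(t,\Exp_xv)-u(0,x),\qquad w:=\Gamma_v^{-1}\nabla u(t,\Exp_xv),\qquad\hat\beta:=\Gamma_v^{-1}\beta(\Exp_xv).
\]
Then $\nabla_vU=A^\top w$, $|w|\le\ell$ and $|\hat\beta-b|\le L|v|$. Let $\rho=\rho_t$ be the density of $v=tb+\sqrt t\,\zeta$, and set
\[
 G(t):=\int UJ\rho\,dv=\E[UJ].
\]
We have $G(0+)=0$, and $\E U=Q\psi(x)-P_\delta\psi(x)$ at $t=\delta$. Therefore
\begin{equation}\label{e:ftc}
 Q\psi(x)-P_\delta\psi(x)=\int_0^\delta G'(t)\,dt-\E[U(J-1)]\big|_{t=\delta}.
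\end{equation}
By (F1), $u$ and $\partial_tu$ are bounded, so $\Delta u=-2\partial_tu-2\ip\beta{\nabla u}$ has linear growth. By Lemma~\ref{l:jac}, the quantities $A$, $C$, $J$ and $\ip{\nabla J}v$ are $O((1+|v|^2)e^{\kappa|v|^2})$, and $\kappa\le1/(6\delta)$. These bounds justify the limits, the differentiation under the integral, and the integrations by parts used here.

\medskip\noindent\textbf{Step 1: Computing $G'$.} Lemma~\ref{l:ibp} gives
\[
 \int(\partial_tU)J\rho\,dv=\E\Bigl[-J\ip w{\hat\beta}-\frac{J\ip wv}{2t}+\frac12\ip w{Cb}\Bigr].
\]
The Gaussian density satisfies $\partial_t\rho=-\frac1{2t}\dv(\rho v)-\frac12\ip b{\nabla\rho}$ and $\nabla\rho=-\rho\,\zeta/\sqrt t$. We integrate the first term of $\partial_t\rho$ by parts against $UJ$, using $Av=v$. For the second term we write $UJ=U+U(J-1)$, and integrate by parts only against $U$. This gives
\[
 \int UJ\,\partial_t\rho\,dv=\E\Bigl[\frac{J\ip wv+U\ip{\nabla J}v}{2t}+\frac12\ip w{Ab}+\frac{U(J-1)\ip b\zeta}{2\sqrt t}\Bigr].
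\]
When the two displays are added, the terms $J\ip wv/2t$ cancel:
\begin{equation}\label{e:Gprime}
 G'(t)=\E\Bigl[\ip w{\tfrac12(A+C)b-J\hat\beta}+\frac{U\ip{\nabla J}v}{2t}+\frac{U(J-1)\ip b\zeta}{2\sqrt t}\Bigr].
\end{equation}

\noindent\textbf{Step 2: Bounding the terms.} Put $\omega:=e^{\kappa\delta N^2}$. Since $|v|\le\sqrt t\,N$, Lemma~\ref{l:jac} gives $|J|\le\omega$ and
\[
 \|A-I\|,\ \|C-I\|,\ |J-1|,\ \tfrac12|\ip{\nabla J}v|\ \le\ t\kappa N^2\omega.
\]
Let $y$ be the diffusion started at $x$. The Markov property gives $u(0,x)=\E\,u(t,y(t))$, so by Lemma~\ref{l:move},
\[
 |U|\le\ell\bigl(|v|+\E\dist(x,y(t))\bigr)\le4\ell\sqrt\delta\,N.
\]
We also have $\sqrt\delta\,|b|\le N$ and $\sqrt\delta\,|b||\zeta|\le N^2/4$. Write the vector in the first term of \eqref{e:Gprime} as $(\frac12(A+C)-JI)b+J(b-\hat\beta)$. The three terms of \eqref{e:Gprime} are then bounded in absolute value by $\ell\sqrt\delta\,\omega$ times
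\[
 2\kappa N^3+LN,\qquad4\kappa N^3,\qquad\tfrac12\kappa N^5,
\]
respectively. The last term of \eqref{e:ftc} is at most $4\ell\delta^{3/2}\kappa\,\E[N^3\omega]$ in absolute value. Since $N\ge1$ and $\frac{21}2\kappa\le2dL_R$, the lemma follows. \qed

\subsection{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $\phi\in C_c^\infty(M)$ be $1$-Lipschitz. Then
\[
 \E\phi(x_K)-\E P_{K\delta}\phi(x_0)=\sum_{k=0}^{K-1}\E\bigl[(Q-P_\delta)P_{(K-1-k)\delta}\phi\,(x_k)\bigr].
\]
By Lemma~\ref{l:lip}, we may apply Lemma~\ref{l:step} to the $k$th term with $\ell=ae^{-\lambda(K-1-k)\delta}$. We have $\kappa\delta\sigma^2\le\frac12$, and $z\le e^{z^2/2}$ and $z^5\le5e^{z^2/2}$ for $z\ge0$. Lemma~\ref{l:tail} therefore gives
\[
 \E\bigl[(LN_k+2dL_RN_k^5)e^{\kappa\delta N_k^2}\bigr]\le(L\sigma+10\,dL_R\sigma^5)\,\E e^{N_k^2/\sigma^2}\le\C_1.
\]
Since $\sum_{j\ge0}e^{-\lambda j\delta}\le1+(\lambda\delta)^{-1}$ and $\delta\le1$, the sum is at most $a(1+\lambda^{-1})\C_1\sqrt\delta$. By Lemma~\ref{l:lip} again,
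\[
 \E P_{K\delta}\phi(x_0)-\E\phi(y(K\delta))=\E\bigl[P_{K\delta}\phi(x_0)-P_{K\delta}\phi(y(0))\bigr]\le ae^{-\lambda K\delta}\,\E\dist(y(0),x_0).
\]
Add the two bounds, take the supremum over $\phi$, and apply (F3). \qed

\section{Lipschitz Contraction via the Maximum Principle}\label{s:lip}

\begin{proof}[Proof of Lemma~\ref{l:lip}]
\textbf{Step 1: The profile.} Define $f(0)=0$ and $f'(r)=\exp\bigl(\frac14(\Lambda+\nu)(\R^2-r^2)_+\bigr)$. Then $f$ is $C^1$, increasing and concave, and $r\le f(r)\le ar$. Set $f''(r):=0$ for $r\ge\R$. With this convention, $f$ is bounded above near each $r>0$ by its second-order Taylor expansion; at $r=\R$ this follows from concavity.

Let $k(r)=\Lambda$ for $r<\R$ and $k(r)=-\mu$ for $r\ge\R$. The quantity $2f''+k(r)rf'$ equals $-\nu rf'$ in the first range and $-\mu r$ in the second. In both ranges,
\begin{equation}\label{e:profile}
 2f''(r)+k(r)\,rf'(r)\le-\nu r\le-\lambda f(r).
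\end{equation}

\noindent\textbf{Step 2: A maximum point.} Let $u(t,\cdot)=P_t\phi$, and let $V=V_{x^*}$ be the function in Lemma~\ref{l:move}. It satisfies $\cL V\le(L+1/\delta)V$. Fix $c>L+1/\delta$ and $T,\epsilon>0$. It suffices to show that
\[
 \Phi(t,x,y):=u(t,y)-u(t,x)-e^{-\lambda t}f(\dist(x,y))-\epsilon e^{ct}\bigl(V(x)+V(y)\bigr)
\]
is nonpositive on $[0,T]\times M^2$, because we can then let $\epsilon\to0$ and use $f(r)\le ar$.

Suppose it is not. Since $u$ is bounded and $V$ is proper, $\Phi$ attains a positive maximum at some $(t,x,y)$. Necessarily $t>0$ and $r:=\dist(x,y)>0$. Using (F2), replace $V$ near $x$ and near $y$ by $C^2$ functions that touch it from above and satisfy $\cL V<cV$ at these points. The point $(t,x,y)$ remains a local maximum. Put $u_+=u+\epsilon e^{ct}V$ near $x$ and $u_-=u-\epsilon e^{ct}V$ near $y$. Then
\begin{equation}\label{e:strict}
 (\partial_t-\cL)u_-(t,y)<0<(\partial_t-\cL)u_+(t,x).
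\end{equation}

\noindent\textbf{Step 3: Variations of the geodesic.} Write $F=e^{-\lambda t}f$. Take the geodesic $\gamma$ from Assumption~\ref{a:diss}, with a parallel orthonormal frame $e_1=\gamma',e_2,\dots,e_d$. As $F$ is increasing, we still have a local maximum when the distance is replaced by the length of a variation of $\gamma$. In particular the cut locus plays no role. The first variation formula gives
\[
 \nabla u_+(x)=F'(r)\,e_1(0),\qquad\nabla u_-(y)=F'(r)\,e_1(r).
\]
Put $H_i:=\nabla^2u_-(y)[e_i,e_i]-\nabla^2u_+(x)[e_i,e_i]$. Extending $\gamma$ by $s$ at both ends changes its length to $r+2s$, so $H_1\le4F''(r)$. For $i\ge2$, the curve $\tau\mapsto\Exp_{\gamma(\tau)}(se_i(\tau))$ has length
\[
 r-\frac{s^2}2\int_0^r\sec(e_1,e_i)\,d\tau+o(s^2),
\]
so $H_i\le-F'(r)\int_0^r\sec(e_1,e_i)\,d\tau$. Summing over $i$ and using Assumptions~\ref{a:ric} and~\ref{a:diss} and then \eqref{e:profile}, we get
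\[
 \cL u_-(y)-\cL u_+(x)\le2F''(r)+k(r)\,rF'(r)\le-\lambda F(r).
\]
Maximality in time gives $\partial_tu_-(y)-\partial_tu_+(x)\ge-\lambda F(r)$. These two inequalities contradict \eqref{e:strict}.
\end{proof}

\section{Moment and Tail Bounds}

\subsection{The diffusion}

\begin{lemma}\label{l:move}
For $p\in M$, put $V_p:=\sqrt{d\delta+\dist(p,\cdot)^2}$. In both senses of (F2),
\[
 \cL V_p\le\sqrt{d/\delta}+|\beta(p)|+LV_p.
\]
The diffusion started at $p$ does not explode, and $\E\dist(p,y(t))\le3(\sqrt{d\delta}+\delta|\beta(p)|)$ for $t\le\delta$.
\end{lemma}

\begin{proof}
As a function of $r=\dist(p,\cdot)$, we have $V_p'=r/V_p\le1$ and $V_p''\le1/V_p$. By (F2) and \eqref{e:small}, $\Delta V_p\le d/V_p+d\sqrt{L_R}\le2\sqrt{d/\delta}$. Also $|\beta|\le|\beta(p)|+LV_p$. This proves the first claim.

Stop $y$ on leaving a large ball and apply Gr\"onwall's inequality. This bounds $\E V_p(y(t))$ uniformly in the radius of the ball, which rules out explosion. For $t\le\delta$ the bound is $e^{L\delta}(2\sqrt{d\delta}+\delta|\beta(p)|)$, and $2e^{1/3}<3$.
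\end{proof}

\subsection{The chain}\label{s:tail}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
\textbf{Step 1: A pathwise recursion.} Put $r(z):=(\dist(z,x^*)-D)_+$ and $r_k:=r(x_k)$, so that $r_0=0$.

If $r(z)>0$ for some $z$, then $m\ge\mu/2$. Indeed, otherwise $-L_{\Ric}=2(\mu-m)>\mu$, and the Bonnet--Myers theorem bounds the diameter of $M$ by $\pi\sqrt{d/\mu}\le D$. Hence, whenever $r(z)>0$, Assumption~\ref{a:diss} provides a minimizing geodesic from $x^*$ to $z$ whose terminal unit tangent $n$ satisfies $\ip{\beta(z)}n\le-\frac\mu2r(z)$.

Let $v=\delta\beta(x_k)+\sqrt\delta\,\zeta_k$ and $z(s)=\Exp_{x_k}(sv)$ for $s\in[0,1]$. With $\theta:=\delta L$, we have
\[
 |z'(s)-\delta\beta(z(s))|\le\sqrt\delta\,|\zeta_k|+\theta|v|,\qquad|v|\le\theta(r_k+D)+\sqrt\delta\,|\zeta_k|.
\]
The function $s\mapsto r(z(s))$ is Lipschitz. Consider a point of differentiability. If the function is positive there, its derivative is at most $\ip{z'}n$, by the first variation formula. If it vanishes there, so does its derivative. Thus, almost everywhere,
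\[
 \frac d{ds}r(z(s))\le-\frac{\mu\delta}2r(z(s))+\sqrt\delta\,|\zeta_k|+\theta|v|.
\]
Integrating over $[0,1]$ gives
\[
 r_{k+1}\le(e^{-\mu\delta/2}+\theta^2)\,r_k+\theta^2D+(1+\theta)\sqrt\delta\,|\zeta_k|.
\]
Put $p:=\theta/(2\chi)$ and $s_k:=\sqrt\delta\,Lr_k$. The condition $\delta\le1/\C_0$ gives $\theta\le\frac13$, $\theta^2\le p$ and $\sqrt\delta\,LD\le1$. Also $e^{-\mu\delta/2}\le(1+\mu\delta/2)^{-1}\le1-\theta/\chi$. Therefore
\begin{equation}\label{e:convex}
 s_{k+1}\le(1-p)\,s_k+p\,(1+3\chi|\zeta_k|).
\end{equation}

\noindent\textbf{Step 2: The triangle inequality.} Consider the norm $\sg Z:=\inf\{c>0:\E e^{Z^2/c^2}\le2\}$. We have $\sg1\le2$. We also have $\sg{\,|\zeta_k|\,}\le2\sqrt d$, because $\E e^{|\zeta_k|^2/4d}=(1-\frac1{2d})^{-d/2}\le\sqrt2$. By \eqref{e:convex} and induction, $\sg{s_k}\le2+6\chi\sqrt d$ for all $k$. Finally $N_k\le\sqrt d+|\zeta_k|+1+s_k$, so $\sg{N_k}\le14\chi\sqrt d=\sigma$.
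\end{proof}

\section{Two Facts about the Exponential Map}\label{s:geo}

\begin{lemma}\label{l:jac}
For every $v\in T_xM$, we have $|J(v)|\le e^{\kappa|v|^2}$. Moreover, each of $\|A-I\|$, $\|C-I\|$, $|J-1|$ and $\frac12|\ip{\nabla J}v|$ is at most $\kappa|v|^2e^{\kappa|v|^2}$.
\end{lemma}

\begin{proof}
Put $\theta^2=L_R|v|^2$ and $\eta=e^{\theta^2/6}-1$, so that $(1+\eta)^d=e^{\kappa|v|^2}$. The matrix $Y(s):=sA(sv)$ solves the Jacobi equation $Y''=-S(s)Y$ with $Y(0)=0$ and $Y'(0)=I$. Here $S(s)$ is symmetric, and $\|S(s)\|\le\theta^2$ by Assumption~\ref{a:sec}. Picard iteration gives
\[
 \|Y(s)-sI\|\le\frac{\sinh(\theta s)}\theta-s\le s\eta\qquad(0\le s\le1).
\]
In particular $\|A-I\|\le\eta$, and so $\|A^{\otimes j}-I\|\le(1+\eta)^j-1$ for every $j$. Up to the Hodge isometry, $C$ and $J$ are the restrictions of $A^{\otimes(d-1)}$ and $A^{\otimes d}$ to alternating tensors. Since $e^z-1\le ze^z$, this proves all the claims but the last.

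The radial derivative of $A$ is
\[
 \dot A:=\frac d{ds}A(sv)\Big|_{s=1}=Y'(1)-Y(1)=\int_0^1sY''(s)\,ds,
\]
so $\|\dot A\|\le\theta^2(1+\eta)/3$. By the formula for the derivative of a determinant,
\[
 |\ip{\nabla J}v|=|\mathrm{tr}(C^\top\dot A)|\le\tfrac13d\theta^2(1+\eta)^d=2\kappa|v|^2e^{\kappa|v|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ibp}]
Orient $T_xM$. Near a given $v$, let $\Omega$ be the local Riemannian volume form at $\Exp_xv$ for which $\Gamma_v$ preserves orientation. Then $\Exp_x^*\Omega=J\,dv$, and Cramer's rule gives $\Exp_x^*(\iota_{\nabla F}\Omega)=\iota_{C^\top w}\,dv$. The latter is a polynomial identity in $A$, so it also holds where $A$ is singular. Exterior differentiation commutes with pullback, and $d(\iota_{\nabla F}\Omega)=(\Delta F)\,\Omega$. We obtain the Piola identity
\[
 \dv(C^\top w)=J\cdot(\Delta F)\circ\Exp_x\qquad\text{on all of }T_xM.
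\]
Let $\rho$ be the density of $\mathcal N(tb,tI)$, so that $\nabla\rho=-\rho\,(v/t-b)$. Using $Cv=Jv$ from \eqref{e:gauss},
\[
 \dv(\rho\,C^\top w)=\rho\,\bigl[J\cdot(\Delta F)\circ\Exp_x-\ip w{Jv/t-Cb}\bigr].
\]
By Lemma~\ref{l:jac} and $\kappa t\le\frac16$, the $C^1$ field $\rho\,C^\top w$ and its divergence are both integrable on $T_xM$. The divergence of such a field has integral zero, as one sees by multiplying by cutoffs whose gradients tend to zero uniformly. This proves the lemma.
\end{proof}

\end{document}
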